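# A short proof of the consistency–robustness frontier of randomized online bidding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degryse, Zaakour, Dürr and Angelopoulos determined the optimal consistency of an $R$-robust randomized bidding strategy for $R\ge 2/\ln 2$. Lee, Lee, Lee, Shin and Yun independently determined it for all $R\ge e$. Both proofs first reduce an arbitrary randomized strategy to a "bidding function" and then optimize over such functions. We give a short, self-contained proof for all $R\ge e$ that needs neither step. The optimal strategy and an optimal adversary both come from one renewal equation, and the lower bound is a telescoping sum over the bids.

## 1. The theorem

A *bid sequence* is an increasing sequence $x=(x_i)_{i\in\mathbb Z}$ of positive reals that tends to $0$ as $i\to-\infty$ and to $\infty$ as $i\to\infty$. Against a threshold $u>0$, it pays every bid up to and including the first one that is at least $u$:

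$$\operatorname{cost}(x,u)=\sum_{i\in\mathbb Z}x_{i+1}\,\mathbf 1[x_i<u].$$

The two limit conditions lose nothing, since without them the cost is infinite for all large $u$.

A *strategy* is a random bid sequence $X$, and we write $c(u)=\mathbb E\operatorname{cost}(X,u)$. The strategy is *$R$-robust* if $c(u)\le Ru$ for all $u>0$. By scaling, we take the predicted threshold to be $1$, so the *consistency* is $c(1)$.

For $R\ge e$, let $\alpha\in(0,1]$ be the unique number with

$$R=e^\alpha/\alpha .$$

In the notation of [1], $1/\alpha=\overline w$. Note that $R\ge 2/\ln2$ if and only if $e^\alpha\le2$.

**Theorem.** *For every $R\ge e$, the least consistency of an $R$-robust strategy is*

$$C=\begin{cases}R-1/\alpha, & R\ge 2/\ln 2,\\[2pt] R/(2-y), & e\le R<2/\ln 2,\end{cases}$$

*where in the second case $y\in(0,1]$ solves $(2-y)e^y=e^\alpha$.*

The number $y$ exists and is unique because $(2-y)e^y$ increases from $2$ to $e$ on $[0,1]$.

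### Previous work

Without predictions, the optimal randomized ratio is $e$ [3]. The deterministic tradeoff was found in [4]. Non-matching bounds on the randomized tradeoff were given in [5, 6].

Degryse, Zaakour, Dürr and Angelopoulos [1, Theorems 6, 7 and 11] proved the upper bound in both ranges, and the lower bound $R-1/\alpha$. They show by generating functions that their strategy has positive bids. Their lower bound reduces strategies to bidding functions and discretizes these into linear programs. It then builds dual solutions, analyzes them through the roots of a characteristic polynomial, and takes two limits.

Independently, Lee, Lee, Lee, Shin and Yun [2, Theorem 1] proved the whole theorem. They obtain positivity by a monotone iteration under an exponential bound. For optimality, they reduce every strategy to a bidding function (a "profile") and find the best profile.

### What is new

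The theorem is due to [1, 2], as are the optimal strategy and its delay differential equation. The proof is new in two respects.

* **Upper bound.** We define the strategy by a renewal equation with a positive kernel of mass less than one. Existence and nonnegativity follow at once from the contraction principle. The delay equation and the value $C$ follow from the same equation.
* **Lower bound.** We exhibit an exactly optimal measure on thresholds, together with a potential that bounds the cost of each deterministic sequence against it. No normal form for randomized strategies is needed, and there is no discretization or optimization over functions.

Averaging over thresholds is the easy direction of Yao's principle [7], and inequality (7) below is a continuous form of the dual constraint in [3]. Arguments of this kind gave the non-tight bounds of [5, 6]. Our contribution to this method is the tight measure and potential.

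### Notation

Put $y=0$ when $R\ge2/\ln2$. Then, in both ranges,

$$C=\frac{e^\alpha-(1-y)e^y}{\alpha}\le\frac{e^y}{\alpha},\qquad\text{with equality if } R<2/\ln 2. \tag{1}$$

Until Section 4.3 we assume $R>e$. Then $\alpha<1$, and $y<\alpha$ because $(2-\alpha)e^\alpha>e^\alpha$. Put

$$L=1-y/\alpha\in(0,1].$$

## 2. A renewal equation

**Lemma 1.** *Every nondecreasing $f:[0,\infty)\to[0,\infty)$ has a nonnegative extension to $\mathbb R$ such that*

$$f(t)=\int_0^1 f(t+r)\,\alpha e^{-\alpha r}\,dr\qquad(t<0). \tag{2}$$

*On $(-\infty,0)$ this extension is continuous and nondecreasing. It tends to $0$ at $-\infty$ and satisfies*

$$Rf(t)=\int_{-\infty}^{t}f(s+1)\,ds\qquad(t<0), \tag{3}$$

$$\int_{-\infty}^0 f(t)\,e^{-\alpha t}\,dt<\infty. \tag{4}$$

*Proof.* Hold the values on $[0,\infty)$ fixed. The right side of (2) then maps the bounded continuous nonnegative functions on $(-\infty,0)$ to themselves. It is a contraction in the supremum norm, with factor $1-e^{-\alpha}$. Let the extension be its fixed point.

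With $b(t)=e^{-\alpha t}f(t)$, equation (2) reads $b(t)=\alpha\int_t^{t+1}b$. So $f$ is locally Lipschitz on $(-\infty,0)$, and almost everywhere there

$$f'(t)=\alpha e^{-\alpha}f(t+1)=f(t+1)/R\ge0 .$$

Hence $f$ has a limit $\ell$ at $-\infty$. By (2), $\ell=(1-e^{-\alpha})\ell$, so $\ell=0$. Integrating $f'$ gives (3).

Finally, integrating $b(t)=\alpha\int_t^{t+1}b$ over $(-T,0)$ gives $\int_{-T}^0b\le\alpha\int_{-T}^1b$. Thus $(1-\alpha)\int_{-T}^0b\le\alpha\int_0^1b$ for all $T$, which proves (4). ∎

## 3. The upper bound

Let

$$B(t)=\max\{1,e^{\alpha(t-L)}\}\qquad(t\ge0),$$

and extend $B$ to $\mathbb R$ by Lemma 1. Applying (3) on successive unit intervals shows that $B$ is positive, and hence strictly increasing on $(-\infty,0)$. Put

$$K(t)=\int_{-\infty}^tB(s+1)\,ds .$$

Letting $t\uparrow0$ in (3) and (2) gives

$$K(0)=R\,B(0-)=\int_0^1e^{\alpha(1-r)}B(r)\,dr=\frac{e^\alpha-e^y}{\alpha}+(1-L)e^y=C.$$

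In particular $B(0-)=C/R<1=B(0)$. So $B$ is nondecreasing on $\mathbb R$, and its only flat part is $[0,L]$.

For $t<0$, equation (3) says that $K(t)=RB(t)$. For $t\ge0$ we have $B(t+1)=e^{y+\alpha t}$, so (1) gives

$$K(t)=C+\frac{e^{y+\alpha t}-e^y}{\alpha}\le\frac{e^{y+\alpha t}}{\alpha}=Re^{\alpha(t-L)}\le RB(t).$$

Therefore

$$K(t)\le RB(t)\text{ for all }t,\quad\text{with equality if } t<0,\text{ or if } t\ge L\text{ and }R<2/\ln2. \tag{5}$$

Now bid $X_i=B(i+U)$, where $U$ is uniform on $(0,1)$. The expected cost is

$$c(u)=\int_{\mathbb R}B(s+1)\,\mathbf 1[B(s)<u]\,ds=\sup\{K(t):B(t)<u\}.$$

By (5) this is at most $Ru$. For $u=1$ it equals $K(0)=C$. So the strategy is $R$-robust and has consistency $C$.

## 4. The lower bound

The adversary plays the threshold $B(s)$ with weight $\mu(ds)$. The point $s=0$ corresponds to the prediction, since $B(0)=1$.

**Lemma 2.** *Let $\mu$ be a measure on $\mathbb R$ with finite tails $\varphi(t)=\mu((t,\infty))$. Suppose that:*

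* **(a)** $V:=\int B(s+1)\,\mu(ds)$ *is finite;*
* **(b)** $\mu(\{0\})>0$, *and $K(s)=RB(s)$ for $\mu$-almost every $s\ne0$;*
* **(c)** *for every real $t$,*

$$\int_{(t-1,t]}B(s+1)\,\mu(ds)=B(t)\,\varphi(t-1). \tag{6}$$

*Then every $R$-robust strategy has consistency at least $C$.*

*Proof.* Define the potential

$$\Psi(v)=\int\min\{v,B(s+1)\}\,\mu(ds).$$

By (a) and dominated convergence, $\Psi(0+)=0$ and $\Psi(\infty)=V$.

Let $v,v'>0$. For every $t$ with $B(t)\le v$, the monotonicity of $B$ and (6) give

$$\Psi(v)\ \ge\int_{s\le t-1}B(s+1)\,\mu(ds)+B(t)\varphi(t-1)\ =\int_{s\le t}B(s+1)\,\mu(ds)\ \ge\ \Psi(v')-v'\varphi(t).$$

The half-lines $(t,\infty)$ with $B(t)\le v$ are nested, and their intersection is $\{s:B(s)>v\}$. Taking the infimum of $\varphi(t)$ over these $t$ yields

$$\Psi(v')-\Psi(v)\le v'\,\mu\{s:B(s)>v\}. \tag{7}$$

Apply (7) to the consecutive bids of any bid sequence $x$, and sum. The left sides telescope, so

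$$V\le\sum_i x_{i+1}\,\mu\{s:B(s)>x_i\}=\int\operatorname{cost}(x,B(s))\,\mu(ds).$$

On the other hand, integrating (6) over $t\in\mathbb R$ gives $V=\int K\,d\mu$, by Tonelli's theorem. Hence the expected cost $c$ of any strategy satisfies

$$\int K(s)\,\mu(ds)=V\le\int c(B(s))\,\mu(ds).$$

If the strategy is $R$-robust, then (b) gives $c(B(s))\le RB(s)=K(s)$ for $\mu$-almost every $s\neq0$. Since $V$ is finite and $\mu(\{0\})>0$, we must have $c(B(0))\ge K(0)$. That is, $c(1)\ge C$. ∎

It remains to exhibit $\mu$.

### 4.1. The range $R\ge2/\ln2$

Here $L=1$, so $B=1$ on $[0,1]$. Let $\mu$ have density $\alpha e^{-\alpha s}$ on $(-\infty,0)$, an atom of mass $1$ at $0$, and no other mass. Then $\varphi(t)=e^{-\alpha t}$ for $t<0$, and $\varphi(t)=0$ for $t\ge0$.

Condition (a) follows from (4), and (b) from (5). We check (6):

* For $t<0$, it is equation (2) for $B$, multiplied by $e^{-\alpha(t-1)}$.
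* For $0\le t<1$, both sides equal $\mu((t-1,0])$.
* For $t\ge1$, both sides vanish.

This proves the theorem for $R\ge2/\ln2$, the range in which the bounds of [1] match.

### 4.2. The range $e<R<2/\ln2$

The adversary now moves mass $y$ from the atom to thresholds above the prediction. It spreads this mass according to the same renewal equation, read in the opposite direction.

Let $g(t)=y$ for $0\le t\le L$ and $g(t)=e^{\alpha(t-L)}$ for $t>L$. Extend $g$ by Lemma 1. Since

$$\int_0^1g(r)\,\alpha e^{-\alpha r}\,dr=y(1-e^{-\alpha L})+\alpha(1-L)e^{-\alpha L}=y,$$

the function $g$ is continuous at $0$ and satisfies (2) at $t=0$ as well. Hence

$$\varphi(s):=g(L-s)$$

is nonincreasing and right-continuous, and it tends to $0$ at $+\infty$. It is therefore the tail of a measure $\mu$, which has

* density $\alpha e^{-\alpha s}$ on $(-\infty,0)$;
* an atom of mass $1-y>0$ at $0$;
* no mass on $(0,L]$;
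* density $g(L+1-s)/R$ on $(L,\infty)$, by (3).

Condition (b) follows from (5). Condition (a) follows from (4), applied to $B$ on the negative axis and to $g$ in

$$\int_{(L,\infty)}B(s+1)\,\mu(ds)=\frac{e^{2\alpha}}{R}\int_{-\infty}^1g(t)\,e^{-\alpha t}\,dt .$$

We check (6). For $t<0$, nothing has changed from Section 4.1.

For $t\ge L$, we have $B(s+1)=B(t)\,e^{\alpha(s+1-t)}$ on $(t-1,t]$. Integration by parts gives

$$\int_{(t-1,t]}e^{\alpha(s+1-t)}\,\mu(ds)=\varphi(t-1)-e^\alpha\Big[\varphi(t)-\int_0^1\varphi(t-r)\,\alpha e^{-\alpha r}\,dr\Big].$$

The bracket vanishes, by (2) for $g$ at the point $L-t\le 0$. So (6) holds.

For $0\le t<L$, recall that $B=1$ on $[0,L]$ and that $\mu((0,L])=0$. Each side of (6) therefore exceeds its value at $t=L$ by exactly $\mu((t-1,L-1])$. So (6) holds here too.

This proves the theorem for all $R>e$.

### 4.3. The endpoint $R=e$

Here $\alpha=y=1$ and $C=e$. The classical strategy $X_i=e^{i+U}$ [3] has $c(u)=\int_{-\infty}^{\ln u}e^{s+1}\,ds=eu$.

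Conversely, an $e$-robust strategy is $R$-robust for every $R>e$. As $R\downarrow e$ we have $\alpha\to1$ and $y\to1$, so the lower bound $R/(2-y)$ tends to $e$. The theorem is proved. ∎

## 5. Remarks

**The remaining bounds of [1].** Since $(1-y)e^y\le1$, formula (1) gives $C\ge R-1/\alpha$ for every $R\ge e$. This is the lower bound of [1, Theorem 11].

As $R\downarrow e$, Taylor expansion gives $R-e\sim\frac e2(1-\alpha)^2$ and $1-\alpha\sim\frac12(1-y)^2$. Hence

$$e-C\sim e(1-y)\sim(2e)^{3/4}(R-e)^{1/4},$$

which gives [1, Corollary 8].

**The strategy is that of [1].** The function $B$ agrees on $[0,\infty)$ with the function $A$ of [1], and both have left limit $C/R$ at $0$. On $(-\infty,0)$ both are continuous solutions of $Rf'(t)=f(t+1)$. These conditions determine the function one unit interval at a time, so $B=A$. Its robustness is exactly $R$, because $c(B(t))=K(t)=RB(t)$ for $t<0$.

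**A probabilistic description.** Let $R\ge2/\ln2$ and $t<0$. Start a walk at $t$, with independent exponential steps of rate $\alpha$. Then $B(t)$ is the probability that the walk reaches $[0,\infty)$ without taking a step longer than $1$. Indeed, conditioning on the first step gives (2), whose bounded solution is unique. The piecewise polynomial of [1] is thus a Poisson covering probability of the kind studied by Domb [8]. In particular $B(0-)=1-e^{-\alpha}$, which explains the formula $C=R(1-e^{-\alpha})$.

**Sequences with a first bid.** Let $R>e$. Suppose thresholds are known to be at least some $\varepsilon\in(0,1)$, and the bids are $\varepsilon\le x_1<x_2<\cdots$. Put $x_0=\varepsilon$ and sum (7) over $i\ge0$. The resulting bound involves only thresholds above $\varepsilon$, and the proof of Lemma 2 gives

$$c(1)\ge C-\frac{\Psi(\varepsilon)}{1-y}.$$

Conversely, deleting the bids below $\varepsilon$ from the strategy of Section 3 only lowers its cost. So in this model too, the optimal consistency tends to $C$ as $\varepsilon\to0$.
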